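\documentclass{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{An elementary proof of the codegree threshold for perfect tilings with the generalised triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalised triangle $T$ is the $3$-uniform hypergraph with edges $abc$, $abd$ and $cde$. Bowtell, Kathapurkar, Morrison and Mycroft proved that if $n$ is a large multiple of $5$, then minimum codegree $2n/5$ forces a perfect $T$-tiling in a $3$-uniform hypergraph on $n$ vertices. We give a short proof of this exact result, valid for $n \geq 10^{16}$. It consists of greedy choices, counting and local exchanges, and the only outside result it uses is Hall's marriage theorem.
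\end{abstract}

\section{Introduction}

The exact minimum codegree which forces a perfect $F$-tiling is known for few hypergraphs $F$, and the proofs tend to rest on a good deal of general machinery. One of the known cases is the generalised triangle $T$, which has vertices $a,b,c,d,e$ and edges $abc$, $abd$, $cde$. It was settled by Bowtell, Kathapurkar, Morrison and Mycroft~\cite{BKMM}. The purpose of this note is to prove their theorem from first principles.

Let $H$ be a $3$-uniform hypergraph, or $3$-graph. A \emph{neighbour} of a pair $xy$ of vertices is a vertex $z$ for which $xyz$ is an edge, and $N(xy)$ is the set of all such $z$. The \emph{minimum codegree} $\delta(H)$ is the least value of $|N(xy)|$. A \emph{$T$-tiling} is a collection of vertex-disjoint copies of $T$ in $H$, and it is \emph{perfect} if it covers $V(H)$.

\begin{theorem}[\cite{BKMM}, with an explicit bound on $n$]\label{thm:main}
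Let $n \geq 10^{16}$ be a multiple of $5$. If $H$ is a $3$-graph on $n$ vertices with $\delta(H) \geq 2n/5$, then $H$ has a perfect $T$-tiling.
\end{theorem}

As observed in~\cite{BKMM}, the codegree bound cannot be lowered. Fix a set of $2n/5-1$ vertices and take as edges all triples which meet it. Each copy of $T$ uses at least two of these vertices, so there is no room for $n/5$ disjoint copies.

\subsection{Perfect tilings in graphs and hypergraphs}

For graphs, the minimum degree threshold for a perfect tiling was found by Corr\'adi and Hajnal~\cite{CH} for triangles and by Hajnal and Szemer\'edi~\cite{HSz} for all cliques. K\"uhn and Osthus~\cite{KO} determined it for every graph up to an additive constant. For hypergraphs, R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} found the codegree threshold for perfect matchings using their absorbing method. Exact thresholds for large $n$ are also known for $K_4^3$, by Keevash and Mycroft~\cite{KM}, and for $K_4^3-e$, by Han, Lo, Treglown and Zhao~\cite{HLTZ}, following an asymptotic result of Lo and Markstr\"om~\cite{LM}. The case most relevant here is the $3$-graph $Y$ with four vertices and two edges $abc$, $abd$, whose exact threshold is due to Czygrinow, DeBiasio and Nagle~\cite{CDN}.

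\subsection{The generalised triangle}

Frankl and F\"uredi~\cite{FF} determined the Tur\'an number of $T$ for large $n$, and~\cite{BKMM} surveys the many later extremal results about it. We know of two earlier proofs of the tiling threshold.

\begin{itemize}
\item The original proof~\cite{BKMM} obtains an almost-perfect tiling from Farkas' lemma and the Pippenger--Spencer theorem. Its absorbing set comes from the lattice-based method, through results of Lo and Markstr\"om, of Han and Treglown, and of Han, Zang and Zhao. Its extremal case applies the Daykin--H\"aggkvist theorem to an auxiliary $5$-graph.
\item Liu, Nie, Yang and Zhang~\cite{LNYZ} extended the theorem to all uniformities. They keep the same outline, and combine lattice-based absorption with a hypergraph version of an absorbing lemma of Nenadov and Pehova.
\end{itemize}

Our proof needs none of these tools, and makes no use of randomness. It treats only $3$-graphs, and leaves open the suggestion in~\cite{BKMM} that no lower bound on $n$ is necessary.

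\subsection{Proof strategy}

We keep the customary division into an extremal case, an absorbing lemma and a tiling lemma, but change what each part asserts. The starting point is that $T$ is obtained from $Y$ by adding any new neighbour of the pair $cd$. This suggests describing the extremal case in terms of $Y$, as in~\cite{CDN}.

\begin{definition}
A set $B$ of vertices of a $3$-graph is \emph{$Y$-free} if it contains no copy of $Y$. Equivalently, each pair in $B$ has at most one neighbour in $B$.
\end{definition}

This condition controls every pair in $B$, whereas a density condition would control only most pairs. As a result, two greedy steps and Hall's theorem suffice for the following lemma, which is proved in Section~\ref{sec:extremal}.

\begin{lemma}[Extremal case]\label{lem:extremal}
Let $n \geq 10^5$ be a multiple of $5$, and let $H$ be a $3$-graph on $n$ vertices with $\delta(H) \geq 2n/5$. If $H$ has a $Y$-free set of size at least $(3/5-10^{-4})n$, then $H$ has a perfect $T$-tiling.
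\end{lemma}

Our absorbing set takes in just one vertex. We construct it directly in Section~\ref{sec:absorbing}.

\begin{lemma}[Absorbing lemma]\label{lem:absorbing}
Let $H$ be a $3$-graph on $n \geq 3$ vertices with $\delta(H) \geq n/3 + 250\log n$. Then there is a set $W$ of at most $225 \log n$ vertices such that $H[W \cup \{u\}]$ has a perfect $T$-tiling for every $u \in V(H) \setminus W$.
\end{lemma}

So little absorption is enough because the tiling lemma leaves only a bounded number of vertices uncovered. It is proved in Section~\ref{sec:tiling} by an exchange argument in which a copy of $Y$ counts as half a copy of $T$.

\begin{lemma}[Tiling lemma]\label{lem:tiling}
Let $\ell \geq 100$ be an integer, and let $H$ be a $3$-graph on $n$ vertices with $\delta(H) > n/3+2$. Then $H$ has a $T$-tiling leaving at most $\ell$ vertices uncovered, or a $Y$-free set of size at least
\[
3\left(\delta(H) - \frac n5 - \frac{50n}{\ell} - 8\right).
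\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ell = 10^7$. Since $n \geq 10^{16}$, we have $225\,\ell \log n \leq 10^{-5}n$. Deleting at most $10^{-5}n$ vertices from $H$ leaves minimum codegree at least $(2/5-10^{-5})n \geq n/3+250\log n$. We may therefore apply Lemma~\ref{lem:absorbing} $\ell$ times, each time deleting the set it provides. Call these sets $W_1,\dots,W_\ell$, and let $H'$ be the $3$-graph which remains. Each $|W_i|$ is $-1$ modulo $5$, so $|V(H')| \equiv \ell \pmod 5$.

Apply Lemma~\ref{lem:tiling} to $H'$. If it gives a $Y$-free set, then this set has size at least
\[
3\left(\left(\frac25-10^{-5}\right)n - \frac n5 - \frac{50n}{\ell} - 8\right) \geq \left(\frac35-10^{-4}\right)n,
\]
and Lemma~\ref{lem:extremal}, applied to $H$, finishes the proof. Otherwise $H'$ has a $T$-tiling leaving at most $\ell$ vertices uncovered. The number of uncovered vertices is congruent to $\ell$ modulo $5$, so after discarding some copies of $T$ there are exactly $\ell$ of them, say $u_1,\dots,u_\ell$. Adding a perfect $T$-tiling of each $H[W_i \cup \{u_i\}]$ gives a perfect $T$-tiling of $H$.
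\end{proof}

\subsection{Notation}

Logarithms are natural. We abbreviate $\{x,y\}$ to $xy$ and $\{x,y,z\}$ to $xyz$, and write $H[S]$ for the subgraph of $H$ induced by $S$. A \emph{tile} is the vertex set of a copy of $T$, and a set is \emph{tileable} if it can be partitioned into tiles.

\section{The extremal case}\label{sec:extremal}

In this section we prove Lemma~\ref{lem:extremal}. As in~\cite{BKMM,CDN}, we remove a few tiles to correct the sizes of the two main vertex classes and to cover the exceptional vertices, and then finish with a matching. By splitting the $Y$-free set into triples at the outset, we arrange that this last step takes place in a bipartite graph.

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Write $V = V(H)$, $n = 5m$ and $d = \lfloor m/4000 \rfloor$. Then $d \geq m/6000$ and $d \geq 3$. So there is a $Y$-free set $B$ of size exactly $3(m-d)$. Split $B$ arbitrarily into $m-d$ triples, which we call \emph{blocks}.

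Call $a \in V \setminus B$ an \emph{apex} of a triple $xyz \subseteq B$ if $a$ is a neighbour of each of $xy$, $xz$ and $yz$. The edges $azx$, $azy$, $xyu$ show that
\begin{equation}\label{eq:apex}
\text{if $a$ is an apex of $xyz$ and $u \in N(xy) \setminus \{a,z\}$, then $\{a,x,y,z,u\}$ is a tile.}
\end{equation}
Each pair in $B$ has at least $2m-1$ neighbours among the $2m+3d$ vertices of $V \setminus B$. So for each triple in $B$, at most $3(3d+1) \leq 10d$ vertices of $V \setminus B$ fail to be an apex of it. Call a vertex of $V \setminus B$ \emph{typical} if it is an apex of all but at most $m/4$ blocks. By double counting, at most $10dm/(m/4) = 40d$ vertices of $V \setminus B$ are not typical.

Let $A$ consist of all typical vertices if there are at most $2m$, and of any $2m$ of them otherwise. Write $|A| = 2m-k$ and $X = V \setminus (A \cup B)$, so that $|X| = 3d+k$. Either $k=0$ or $X$ has no typical vertex, so
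\[
0 \leq k \leq |X| \leq 40d \leq m/100.
\]
In Steps~1 and~2 we choose at most $k+|X| \leq m/50$ disjoint tiles, one at a time. A vertex is \emph{used} if it lies in a tile already chosen, and a block is \emph{intact} if it has no used vertex. At most $m/10$ vertices are ever used, so the following hold throughout.
\begin{enumerate}[(i)]
\item Each triple in $B$ has at least $2m-k-10d-m/10 > m$ unused apexes in $A$.
\item Each vertex of $A$ is an apex of at least $m-d-m/4-m/10 > m/2$ intact blocks.
\end{enumerate}

\noindent\emph{Step 1: we choose $k$ tiles, each with exactly one vertex in $A$ and at most one in $X$.}
Suppose that fewer than $k$ have been chosen, and take an unused $x \in B$. For each used $w \in B$, the pair $xw$ has at most one neighbour in $B$. As $|B| > 2 \cdot m/10+1$, there is an unused $y \in B \setminus \{x\}$ such that $N(xy)$ contains no used vertex of $B$. Now $|N(xy) \setminus A| \geq 2m-|A| = k$, and fewer than $k$ vertices of $X$ are used, so some $u \in N(xy) \setminus A$ is unused. Take an unused $z \in B \setminus \{x,y,u\}$ and, by (i), an unused apex $a \in A$ of $xyz$. By~\eqref{eq:apex}, $\{a,x,y,z,u\}$ is a tile of the required kind.

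\medskip
\noindent\emph{Step 2: we cover the rest of $X$ by tiles with exactly two vertices in $A$.}
Given an unused $u \in X$, take any unused $a \in A$. At most $m/10+m/100$ vertices of $N(ua)$ are used or lie in $X$. So $N(ua)$ contains two unused vertices $x,y \in B$, or an unused vertex $a' \in A$. In the first case, (i) gives an unused $a' \in N(xy) \cap A$ other than $a$, and $uax$, $uay$, $xya'$ form a copy of $T$. In the second case, since there are fewer than $m$ blocks, (ii) gives an intact block $xyz$ of which both $a$ and $a'$ are apexes. Then $xya$, $xya'$, $aa'u$ form a copy of $T$. In both cases we choose the tile $\{u,a,a',x,y\}$.

\medskip
\noindent\emph{Step 3: we tile the remaining vertices.}
Suppose that $j$ tiles were chosen in Steps~1 and~2, and put $r = m-j$. There are $5r$ unused vertices, and none is in $X$. Exactly $(2m-k)-(2j-k) = 2r$ of them are in $A$, so $3r$ are in $B$. Split the latter into $r$ triples, keeping each intact block as one of them.

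Form a bipartite graph in which one class consists of two copies of each of these triples, and the other of the $2r$ unused vertices of $A$. Join each triple to its apexes. By (i) and (ii), every degree is at least $m \geq r$, which is half the size of a class. So Hall's theorem gives a perfect matching. This assigns two apexes to each triple, and by~\eqref{eq:apex} a triple together with two of its apexes is a tile. These $r$ tiles complete a perfect $T$-tiling of $H$.
\end{proof}

\section{Absorbing}\label{sec:absorbing}

We now prove Lemma~\ref{lem:absorbing}. Following Lo and Markstr\"om~\cite{LM}, a \emph{connector} for distinct vertices $u$ and $v$ is a set $C \subseteq V(H) \setminus \{u,v\}$ such that $C \cup \{u\}$ and $C \cup \{v\}$ are both tileable. The usual approach is to show that connectors are abundant. We need only find one.

\begin{lemma}\label{lem:connector}
If $H$ is a $3$-graph on $n$ vertices with $\delta(H) \geq n/3+20$, then any two distinct vertices $u,v$ have a connector of size at most $14$.
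\end{lemma}

\begin{proof}
Call two pairs of vertices, not necessarily disjoint, \emph{close} if they have at least $20$ common neighbours. Then
\begin{equation}\label{eq:three}
\text{among any three pairs, some two are close,}
\end{equation}
since otherwise their neighbourhoods would cover at least $3\delta(H) - 3 \cdot 19 > n$ vertices.

If $q$ and $q'$ are close, choose distinct $c,d \in N(q) \cap N(q')$ and then $e \in N(cd)$, and denote the triple $cde$ by $[q,q']$. We can do this avoiding any given set of at most $16$ vertices which includes $q \cup q'$, and then $q \cup [q,q']$ and $q' \cup [q,q']$ are both tiles. Each construction below involves at most $16$ vertices, so we can and do choose its bracketed triples to be disjoint from each other and from all of its other vertices.

Fix a vertex $x \notin \{u,v\}$, and put $p = ux$ and $p' = vx$. We shall exhibit two tilings, each with at most three tiles, which cover the same vertices except that the first covers $u$ but not $v$, and the second covers $v$ but not $u$. The vertices covered by both then form the required connector.

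\medskip
\noindent\emph{Case 1: $p$ and $p'$ are close.} Take the tilings $\{p \cup [p,p']\}$ and $\{p' \cup [p,p']\}$.

\medskip
\noindent\emph{Case 2: some pair $q$ disjoint from $\{u,v,x\}$ is close to both $p$ and $p'$.} Take
\[
\{\,p \cup [p,q],\ \ q \cup [p',q]\,\} \qquad\text{and}\qquad \{\,p' \cup [p',q],\ \ q \cup [p,q]\,\}.
\]

Assume that neither case holds. By~\eqref{eq:three}, each pair disjoint from $\{u,v,x\}$ is close to exactly one of $p$ and $p'$. Colour it red if it is close to $p$, and blue if it is close to $p'$. Any two red pairs are close, by~\eqref{eq:three} applied to them and $p'$. Likewise any two blue pairs are close.

Choose six distinct vertices $c_1,c_2,c_3 \in N(p)$ and $d_1,d_2,d_3 \in N(p')$ outside $\{u,v,x\}$. Two of the three pairs $c_id_i$ have the same colour, say $c_1d_1$ and $c_2d_2$. Discard $c_3$ and $d_3$, and put $q = c_1c_2$ and $q' = d_1d_2$.

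\medskip
\noindent\emph{Case 3: $q$ and $q'$ have the same colour.} Then they are close, so they have a common neighbour $e \notin \{u,v,x\}$. Since $q \subseteq N(p)$ and $q' \subseteq N(p')$, we may take
\[
\{\,p \cup q \cup \{e\},\ \ q' \cup [q,q']\,\} \qquad\text{and}\qquad \{\,p' \cup q' \cup \{e\},\ \ q \cup [q,q']\,\}.
\]

\noindent\emph{Case 4: $q$ and $q'$ have different colours.} Then the $4$-cycle $c_1c_2d_2d_1$ has three pairs of one colour and one of the other. So its pairs can be labelled $q_1,q_2,q_3,q_4$ in cyclic order so that $q_1$ is red, $q_2$ is blue, and $q_3$ and $q_4$ have the same colour. Both $\{q_1,q_3\}$ and $\{q_2,q_4\}$ partition the vertices of the cycle, so we may take
\[
\{\,p \cup [p,q_1],\ \ q_2 \cup [p',q_2],\ \ q_4 \cup [q_3,q_4]\,\}
\]
and
\[
\{\,p' \cup [p',q_2],\ \ q_1 \cup [p,q_1],\ \ q_3 \cup [q_3,q_4]\,\}. \qedhere
\]
\end{proof}

Next we string connectors together into chains, each of which can release any one of a prescribed set of vertices. Chains of this kind were used for triangle tilings by Nenadov~\cite{Nenadov}, and similar structures earlier by Krivelevich~\cite{Kri}.

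\begin{proof}[Proof of Lemma~\ref{lem:absorbing}]
Put $r = \lfloor 5\log n \rfloor$. The set $W$ will consist of one vertex $b$, three sets $Z_1,Z_2,Z_3$ of size $r$, and $3(r-1)$ connectors of size at most $14$, all disjoint. So at most $1+3r+42(r-1) \leq 225\log n$ vertices are ever chosen, and at each stage every pair in $V(H)$ has at least $n/3+20$ unchosen neighbours.

Choose $b$ arbitrarily. Then build $Z_1,Z_2,Z_3$ in turn so that every pair in $V(H)$ has a neighbour in each $Z_i$, as follows. By averaging, some unchosen vertex is a neighbour of at least a third of the pairs which do not yet have a neighbour in $Z_i$. Add such a vertex to $Z_i$, and repeat. After $r$ steps the number of pairs with no neighbour in $Z_i$ is at most $(2/3)^r\binom n2 < 1$.

For each $i$, list $Z_i$ as $z_{i,1},\dots,z_{i,r}$. For $1 \leq j < r$ in turn, obtain a connector $C_{i,j}$ for $z_{i,j}$ and $z_{i,j+1}$ by applying Lemma~\ref{lem:connector} to the subgraph induced by these two vertices and all unchosen vertices. Put $D_i = Z_i \cup C_{i,1} \cup \dots \cup C_{i,r-1}$. For each $s$, the set $D_i \setminus \{z_{i,s}\}$ is tileable, as it is the disjoint union of the sets $C_{i,j} \cup \{z_{i,j}\}$ for $j<s$ and $C_{i,j} \cup \{z_{i,j+1}\}$ for $j \geq s$.

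Let $W = \{b\} \cup D_1 \cup D_2 \cup D_3$. Given $u \notin W$, choose $c \in N(ub) \cap Z_1$, $d \in N(ub) \cap Z_2$ and $e \in N(cd) \cap Z_3$. Then $W \cup \{u\}$ is the disjoint union of the tile $\{u,b,c,d,e\}$ and the tileable sets $D_1 \setminus \{c\}$, $D_2 \setminus \{d\}$ and $D_3 \setminus \{e\}$.
\end{proof}

\section{Almost-perfect tilings}\label{sec:tiling}

It remains to prove Lemma~\ref{lem:tiling}, for which we combine two known ideas. Lo and Markstr\"om~\cite{LM} tiled with $K_4^3-e$ by taking a maximum-weight tiling in which smaller pieces are also allowed, and showing that few of those pieces occur. Czygrinow, DeBiasio and Nagle~\cite{CDN} found a large $Y$-free set from a maximum $Y$-tiling by studying `big' vertices, which are neighbours of many uncovered pairs. The two arguments fit together when $T$ is given exactly twice the weight of $Y$.

\begin{proof}[Proof of Lemma~\ref{lem:tiling}]
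Consider collections of vertex-disjoint copies of $T$ and $Y$ in $H$. If a collection has $t$ copies of $T$ and $y$ copies of $Y$, its \emph{weight} is $2t+y$. Choose a collection $\mathcal M$ of maximum weight and, subject to this, with $t$ as large as possible.

We first show that $y \leq 2$. Suppose that $Y_1,Y_2,Y_3 \in \mathcal M$ are distinct copies of $Y$, where $Y_i$ has edges $a_ib_ic_i$ and $a_ib_id_i$. Each vertex of $N_i := N(c_id_i) \setminus V(Y_i)$ extends $Y_i$ to a copy of $T$. If such a vertex were uncovered, we could increase the weight. If it lay in another copy of $Y$ in $\mathcal M$, we could exchange two copies of $Y$ for one of $T$, preserving the weight and increasing $t$. So each $N_i$ is covered by the copies of $T$ in $\mathcal M$. Since
\[
|N_1|+|N_2|+|N_3| \geq 3(\delta(H)-2) > n \geq 5t,
\]
some copy $K \in \mathcal M$ of $T$ has $\sum_i |N_i \cap V(K)| \geq 6$. Then one of the sets $N_i \cap V(K)$ has at least two elements and another is non-empty, so two of the $Y_i$ can be extended by distinct vertices of $K$. Replacing them and $K$ by the two resulting copies of $T$ preserves the weight and increases $t$, a contradiction.

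Let $L$ be the set of vertices not covered by $\mathcal M$. The copies of $T$ in $\mathcal M$ leave at most $|L|+8$ vertices uncovered, so we may assume that $|L| \geq \ell-7$. Call a vertex $v$ \emph{big} if it is a neighbour of at least $22|L|$ pairs in $L$. If up to $21$ vertices are deleted from $L$, then at least $|L|$ of these pairs survive. Two of the surviving pairs must intersect, and together with $v$ they give a copy of $Y$. Hence no vertex of $L$ is big, by maximality of the weight. Also, choosing greedily,
\begin{equation}\label{eq:big}
\text{any $s \leq 8$ big vertices extend to $s$ disjoint copies of $Y$ using vertices of $L$.}
\end{equation}
Let $\beta$ be the number of big vertices. Summing $|N(q)|$ over all pairs $q$ in $L$ gives
\[
\delta(H)\binom{|L|}{2} \leq \beta\binom{|L|}{2} + 22|L|n,
\qquad\text{so}\qquad
\beta \geq \delta(H) - \frac{44n}{|L|-1} \geq \delta(H) - \frac{50n}{\ell}.
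\]

No copy of $T$ in $\mathcal M$ contains three big vertices, as~\eqref{eq:big} would let us replace it by three copies of $Y$ and increase the weight. Call a copy of $T$ in $\mathcal M$ \emph{full} if it contains two big vertices, and let $f$ be the number of full copies. The copies of $Y$ in $\mathcal M$ cover at most $8$ vertices, so $\beta \leq t+f+8$. As $t \leq n/5$, we obtain
\[
f \geq \delta(H) - \frac n5 - \frac{50n}{\ell} - 8.
\]

Let $B$ consist of the $3f$ vertices which lie in full copies and are not big. Suppose that $B$ contains a copy $Y'$ of $Y$. It meets $j \leq 4$ full copies. Remove these from $\mathcal M$, and add $Y'$ together with the $2j$ copies of $Y$ which~\eqref{eq:big} provides for their big vertices. This increases the weight by one, a contradiction. So $B$ is a $Y$-free set of the required size.
\end{proof}

We close by noting where the value $2n/5$ enters. Lemmas~\ref{lem:absorbing} and~\ref{lem:tiling} need a minimum codegree only slightly above $n/3$. A minimum codegree close to $2n/5$ makes the $Y$-free set of Lemma~\ref{lem:tiling} large enough for Lemma~\ref{lem:extremal}. The exact bound is essential only for the inequality $|N(xy) \setminus A| \geq k$ in Step~1 of Section~\ref{sec:extremal}.

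\end{document}
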